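\documentclass{elsarticle}

\usepackage{amssymb,amsfonts,mathtools,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem*{um}{Main Theorem}
\newtheorem*{uq}{Question}
\newtheorem{ue}{Example}

\theoremstyle{remark}
\newtheorem*{urs}{Remarks}
\newtheorem{ucl}{Claim}

\makeatletter
\def\ps@pprintTitle{%
 \let\@oddhead\@empty
 \let\@evenhead\@empty
 \def\@oddfoot{\centerline{\thepage}}%
 \let\@evenfoot\@oddfoot}
\makeatother

\DeclareMathOperator{\supp}{supp}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{On regular maximal connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

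\begin{abstract}
It has long been an open problem whether a regular space with more than one point can be maximal connected, that is, connected but disconnected in every strictly finer topology. Hausdorff examples date from 1978. We construct, in ZFC, a Tychonoff maximal connected topology on the real line which is finer than the Euclidean topology. It follows that every Euclidean space has such an expansion, and that non-degenerate Tychonoff maximal connected spaces exist in exactly the cardinalities $\kappa\geq\cc$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns the separation axioms that a maximal connected space can satisfy.

A topology is \textit{maximal connected} if it is connected and no strictly finer topology on the same set is connected. The notion is due to Thomas \cite{tho}. Zorn's Lemma does not produce such topologies; indeed, Baggs \cite{bag} found a connected Hausdorff space with no maximal connected expansion. Non-degenerate Hausdorff examples appeared in 1978, when Simon \cite{sim} and Guthrie, Stone and Wage \cite{gsw} constructed maximal connected expansions of the reals. Clark and Schneider \cite{cs} later characterized maximal connected spaces, and Barto\v{s} \cite{bar} obtained further examples as tree sums. These works leave the following problem open.

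\begin{uq}\
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item Is there a non-degenerate regular maximal connected space?
\item Is there one which is Tychonoff, or one whose topology refines that of the real line?
\end{enumerate}
\end{uq}

\noindent To our knowledge no regular example has been given, even under additional axioms.

There are two obstacles. In a maximal connected space every dense set is open (see \cite{cs}). The usual way to arrange this is to adjoin a maximal filter of dense sets to the topology. That creates no new regular open sets, so if it changes the topology at all then the result is not regular. Secondly, in a maximal connected expansion of the line, the neighborhoods of a point must generate an ultrafilter on each of its two sides. Connectedness then requires that every non-trivial partition be detected, at some point, by one of just two ultrafilters. There are $2^\cc$ partitions and only $\cc$ points.

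\subsection{Notation and terminology}

Regular and Tychonoff spaces are T$_1$, and \textit{non-degenerate} means having more than one point. Throughout:
\begin{itemize}
\item $\T=\mathbb R/\mathbb Z$ is the circle group with its usual metric $d$, and $D_n=\{j2^{-n}:0\leq j<2^n\}\subseteq\T$ for $n\in\mathbb N=\{1,2,\dots\}$;
\item $L=(0,1)=\T\setminus\{0\}$ is our copy of the line, and an \textit{interval} is a non-empty open subinterval of $L$ with rational ends;
\item $L_x^-=(0,x)$ and $L_x^+=(x,1)$ for $x\in L$, and $\ep$ stands for one of the signs $+,-$;
\item $\lambda=2^\cc$, $P$ is the compact group $\T^\lambda$, and $\pi:P\to\T$ is the projection to coordinate $0$;
\item a \textit{box} is a non-empty basic open subset of $P$; its \textit{indices} are the finitely many coordinates at which its factor is not $\T$, and it is a \textit{$\xi$-box} if they are all less than $\xi$;
\item $\mathcal U$ is a fixed free ultrafilter on $\mathbb N$; \textit{for most $n$} means for all $n$ in some member of $\mathcal U$, while \textit{for large $n$} means for all but finitely many $n$.
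\end{itemize}
Since $P$ is a product of separable spaces, every disjoint family of boxes is countable.

\subsection{Summary of results and main example}

We answer both parts of the Question, in ZFC.

\begin{um}
There is a Tychonoff maximal connected topology on the real line which is finer than the Euclidean topology.
\end{um}

Section \ref{line} reduces the problem to a suitable choice of two ultrafilters at each point of $L$ (Theorem \ref{crit}). Section \ref{powers} places $L$ in $P$ as the dense graph of a function (Theorem \ref{rec}). In Section \ref{ex} we choose the ultrafilters and prove the Main Theorem (Example \ref{e1}). We then extend it to star-shaped subsets of topological vector spaces (Example \ref{e2}), and determine the possible cardinalities (Corollary \ref{card}).

Our way of obtaining connectedness resembles that in the main example of Lipham \cite[Example 4]{lip}. There a connected set is cut into two hereditarily disconnected pieces, which are placed over disjoint dense subsets of a Cantor set. A clopen set cannot distinguish nearby fibers, so its traces on different fibers combine into a clopen subset of the original connected set. Thus no fiber can be split, although none is connected, and finite chains of fibers hold the space together. Here we cut circles into single points, and scatter these over different fibers of $\pi$. Dependence on countably many coordinates replaces the compactness argument of \cite{lip}. Finite chains of scattered circles show that a clopen set cannot split a fiber of $\pi$, even though our space has only one point in that fiber.

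We borrow two established techniques. Changing a coordinate to a constant off a given set is a known way to build dense submaximal subspaces of cubes; see \cite[\S3]{lipin}, and \cite{alas,jss} for related methods. Regularity is obtained by the method of remote points of van Douwen \cite{vd} and Chae and Smith \cite{chae}, which Dow \cite{dow} extended to large products. All that we need of these techniques is proved below.

\section{Results for the line}\label{line}

We start with a criterion which handles everything except connectedness.

\begin{ut}\label{crit}
Let $\sigma$ be a topology on $L$ finer than the Euclidean one. Suppose that for each $x\in L$ and each sign $\ep$ we have an ultrafilter $\pp_x^\ep$ on $L$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $L_x^\ep\in\pp_x^\ep$, and $\pp_x^\ep$ converges to $x$ in $\sigma$; and
\item for each $A\in\pp_x^\ep$ there is a function $\varphi:L\to[0,1]$ which is $\sigma$-continuous at every point other than $x$, vanishes off $A$, and satisfies $\varphi^{-1}\{1\}\in\pp_x^\ep$.
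\end{enumerate}
Then
$$\tau=\{G\subseteq L: G\in\pp_x^+\cap\pp_x^-\text{ for every }x\in G\}$$
is a Tychonoff topology finer than $\sigma$, and every topology strictly finer than $\tau$ is disconnected.
\end{ut}

\begin{proof}
Clearly $\tau$ is a topology. By (i) it contains $\sigma$, so it is T$_1$.

Let $x\in G\in\tau$. Apply (ii) to the sets $G\cap L_x^\ep$ to get $\varphi^+$ and $\varphi^-$. Put $\psi(x)=1$, and $\psi=\varphi^++\varphi^-$ elsewhere. Then $\psi$ vanishes off $G$. For every $x'\in L$ the limit of $\psi$ along $\pp_{x'}^\ep$ is $\psi(x')$: for $x'\neq x$ by $\sigma$-continuity, and for $x'=x$ because $\psi^{-1}\{1\}\in\pp_x^\ep$. Hence $\psi$ is $\tau$-continuous, and $\tau$ is Tychonoff.

Now let $\tau'\supsetneq\tau$ be a topology, and let $G\in\tau'\setminus\tau$. There is $x\in G$ such that, say, $G\notin\pp_x^+$. Apply (ii) to $L_x^+\setminus G$ to get $\varphi$. The set $\{\varphi>0\}$ is $\sigma$-open and belongs to $\pp_x^+$, so $N:=(0,x]\cup\{\varphi>0\}$ is $\tau$-open. Since $x\in N\cap G\subseteq(0,x]$, the set $(0,x]$ is $\tau'$-open. So is its complement.
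\end{proof}

The next lemma will deal with the partitions that the Euclidean topology can see. Its topological terms refer to that topology.

\begin{ul}\label{seq}
For all $x\in L$ and $\ep$ one can choose points $x_n^\ep\in D_n$ converging to $x$ so that the sets
$$N_n^\ep(x):=\{t\in\T:d(t,x_n^\ep)<2^{2-n}\}$$
have the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $N_n^\ep(x)\subseteq L_x^\ep$ for large $n$.
\item If $U$ is regular open in $L$ and $\varnothing\neq U\neq L$, then there are $x$ and $\ep$ such that $N_n^\ep(x)\subseteq U$ and $N_n^{-\ep}(x)\subseteq L\setminus\overline U$ for large $n$.
\end{enumerate}
\end{ul}

\begin{proof}
For $U$ as in (ii), the boundary $\partial U$ in $L$ is non-empty and is also the boundary of $L\setminus\overline U$. If it has an isolated point $x$, then near $x$ one side of $x$ lies in $U$ and the other in $L\setminus\overline U$. For such $U$, (ii) will follow from (i).

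For each of the remaining sets $U$, the boundary is perfect, so it has $\cc$ points which are limits of $\partial U$ from both sides. There are at most $\cc$ such $U$. We may therefore assign to each of them one of these points $x_U$, with no point used twice. If $x=x_U$, put $O_x^+=U\cap L_x^+$ and $O_x^-=L_x^-\setminus\overline U$. For every other $x$ put $O_x^\ep=L_x^\ep$.

In all cases $O_x^\ep$ is open and has $x$ in its closure. For large $n$ there are points of $D_n$ whose open $2^{2-n}$-ball lies in $O_x^\ep$. Let $x_n^\ep$ be one of these nearest to $x$, and choose the finitely many other terms arbitrarily. Every neighborhood of $x$ contains an interval inside $O_x^\ep$, so $x_n^\ep\to x$.
\end{proof}

Fix these sequences. Let $S$ be the set of all pairs $s=\langle s^+,s^-\rangle$ of members of $\prod_nD_n$ which have the same $\mathcal U$-limit in $\T$. Denote that limit by $\lim s$, and the pair of zero sequences by $0$. Define $f_0:L\to S$ by
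$$f_0(x)=\big\langle(x_n^+)_n,(x_n^-)_n\big\rangle,$$
so that $\lim f_0(x)=x$.

We need a supply of only $\cc$ sets and functions which is closed under explicit definitions. Borel sets will not do, because the definitions involve $\mathcal U$. So fix an elementary submodel $M$ of $H(\theta)$, with $\theta$ a large regular cardinal, such that $|M|=\cc$ and $M$ contains $\mathcal U$, $f_0$, and every hereditarily countable set. A subset of $L$, or a function $L\to S$, is \textit{tame} if it belongs to $M$.\footnote{Only two facts about $M$ are used: there are just $\cc$ tame objects, and a set or function defined from $\mathcal U$, finitely many tame objects, and hereditarily countable parameters is tame. In particular, intervals and constant functions are tame.}

Call a subset of $L$ \textit{thick} if it meets every interval in $\cc$ points. By Zorn's Lemma, fix a maximal family $\mathcal F$ of thick tame sets which is closed under finite intersections. A statement holds \textit{almost everywhere on} an interval $I$ if it holds throughout $F\cap I$ for some $F\in\mathcal F$. Finitely many such statements hold simultaneously at some point of $I$.

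\begin{ul}\label{ae}
Let $T\subseteq L$ be tame and let $I$ be an interval. If $T$ meets $F\cap I'$ for every $F\in\mathcal F$ and every interval $I'\subseteq I$, then $x\in T$ almost everywhere on $I$.
\end{ul}

\begin{proof}
By maximality, $\mathcal F$ contains each tame set whose intersection with every member of $\mathcal F$ is thick. If some $T\cap F\cap I'$ had fewer than $\cc$ points, then $F\setminus(T\cap I')$ would belong to $\mathcal F$, contrary to the hypothesis. So all these sets have $\cc$ points. It follows that $T\cup(L\setminus I)\in\mathcal F$.
\end{proof}

\section{Results for powers of the circle}\label{powers}

A \textit{dyadic arc of level $k$} is a set $t+(0,2^{-k})$ with $t\in D_k$. An \textit{$m$-cell} is a box with at most $m$ indices, whose factor at each index is a dyadic arc of level at most $m$. A \textit{cell} is an $m$-cell for some $m$. Every non-empty open subset of $P$ contains the closure of a cell. Two dyadic arcs are nested or disjoint, so a non-empty intersection of an $m$-cell and an $l$-cell is an $(m+l)$-cell. For $z\in(D_k)^\lambda$ and finite $E\subseteq\lambda$, put
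$$C(z,E,k)=\{z'\in P:z'(\xi)\in z(\xi)+(0,2^{-k})\text{ for all }\xi\in E\}.$$

The first two lemmas are known in substance.

\begin{ul}[cf. \cite{chae,vd,dow}]\label{cells}
To each dense open $O\subseteq P$ and $n,m\in\mathbb N$ one can assign an open set $O[n,m]$, with closure contained in $O$, so that
$$C\cap O_1[n,m]\cap\dots\cap O_n[n,m]\neq\varnothing$$
whenever $C$ is an $m$-cell and $O_1,\dots,O_n$ are dense and open.
\end{ul}

\begin{proof}
Given $O$ and $l$, there are finitely many cells with closures in $O$ such that every $l$-cell meets one of them. To see this, identify an $l$-cell with its sequence of factors. The $l$-cells then form a closed subset of the $\lambda$-th power of a finite discrete space. Those which meet a given cell form an open set. These open sets, taken over all cells with closure in $O$, form a cover, and compactness applies.

Put $m_0=m$. Given $m_j$, let $\mathcal C_j$ be such a finite family for $l=m_j$. Choose $m_{j+1}>m_j$ so that all members of $\mathcal C_j$ are $(m_{j+1}-m_j)$-cells. Let $O[n,m]$ be the union of all cells in $\mathcal C_0\cup\dots\cup\mathcal C_{n-1}$.

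Write $m_j^i$ and $\mathcal C_j^i$ for the objects belonging to $O_i$. We shrink $C$ in steps $j=0,\dots,n-1$, using one $i$ at each step. Before step $j$ the current cell will be an $m_j^i$-cell for every unused $i$. Pick an unused $i$ for which $m_{j+1}^i$ is least, and intersect the current cell with a member of $\mathcal C_j^i$ that it meets. The result lies in $O_i[n,m]$. It is an $m_{j+1}^i$-cell, hence an $m_{j+1}^{i'}$-cell for every unused $i'$. The last cell lies in the required intersection.
\end{proof}

\begin{ul}[cf. \cite{ek}]\label{ek}
If $1\leq|Z|\leq\cc$, then there is $\Delta\subseteq Z^\lambda$ with $|\Delta|\leq\cc$ such that every function from a countable subset of $\lambda$ into $Z$ extends to a member of $\Delta$.
\end{ul}

\begin{proof}
Identify $\lambda$ with $\mathcal P(\mathbb R)$. For each countable $Q\subseteq\mathbb R$ and each function $\rho$ from a countable subset of $\mathcal P(Q)$ into $Z$, put into $\Delta$ one function which sends $i$ to $\rho(i\cap Q)$ whenever this is defined. There are $\cc$ pairs $\langle Q,\rho\rangle$. They suffice because countably many distinct subsets of $\mathbb R$ have distinct traces on some countable $Q$.
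\end{proof}

Fix a maximal filter $\mathcal O$ of non-empty open subsets of $P$ which contains every open neighborhood of $0$. If two disjoint open sets have dense union, then exactly one of them is in $\mathcal O$.

An \textit{offset} is a sequence $\langle w_n,k_n\rangle_{n\in\mathbb N}$ such that
$$k_n\geq n,\qquad w_n\in(D_{k_n})^\lambda,\qquad d(w_n(0),0)\leq2^{-n},\qquad\text{and}\qquad w_n\to0\text{ in }P.$$
It \textit{fits} a sequence $(G_n)\in\mathcal O^{\mathbb N}$ if for every $n$ there is $E_n\subseteq\lambda$ with $|E_n|\leq k_n$ and $C(w_n,E_n,k_n)\subseteq G_n$.

\begin{ul}\label{ind}
One can assign an offset to each $x\in L$, and define functions $g_i:L\to S$ for $i<\lambda$, so that the following holds. Suppose $T\subseteq L$ is tame and $|T|=\cc$, $(G_n)\in\mathcal O^{\mathbb N}$, $K\subseteq\lambda$ is countable, and $h_i:L\to S$ is tame for each $i\in K$. Then there is $x\in T$ whose offset fits $(G_n)$ and which satisfies $g_i(x)=h_i(x)$ for all $i\in K$.
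\end{ul}

\begin{proof}
First we find a set $\Omega$ of at most $\cc$ offsets such that each $(G_n)$ is fitted by one of them. For every sequence $k=(k_n)$ with $k_n\geq n$, apply Lemma \ref{ek} to the set $Z_k$ of sequences in $\prod_nD_{k_n}$ converging to $0$. Each member of the resulting subset of $(Z_k)^\lambda$ determines a sequence $\langle w_n,k_n\rangle_n$. Let $\Omega$ consist of those which are offsets.

Given $(G_n)$, put $E_0=\{0\}$ and proceed recursively. The open set
$$G_n\cap\{z:d(z(\xi),0)<2^{-n}\text{ for all }\xi\in E_{n-1}\}$$
is non-empty. So it contains some $C(w_n,E_n,k_n)$ with $E_{n-1}\subseteq E_n$ and $k_n\geq\max\{n,|E_n|\}$. Then $d(w_n(\xi),0)\leq2^{-n}$ for $\xi\in E_{n-1}$. Hence $(w_n(\xi))_n\in Z_k$ for each $\xi$ in the countable set $\bigcup_nE_n$. Some member of $\Omega$ has the same $k$ and agrees with $(w_n)$ on these coordinates. It fits $(G_n)$.

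Now let $\Delta$ be given by Lemma \ref{ek} for the set of tame functions. There are at most $\cc$ triples $\langle T,o,\delta\rangle$ where $T$ is tame of size $\cc$, $o\in\Omega$, and $\delta\in\Delta$. By recursion choose for each triple a point $x\in T$, with no point used twice. Give $x$ the offset $o$, and put $g_i(x)=\delta(i)(x)$ for all $i<\lambda$. At the remaining points make arbitrary choices.
\end{proof}

Fix these offsets and functions. Let $\mathcal W$ be the family of all sets
$$\{x\in F:\text{the offset of $x$ fits }(G_n)\},\qquad F\in\mathcal F,\ (G_n)\in\mathcal O^{\mathbb N}.$$
The intersection of two members of $\mathcal W$ contains a member of $\mathcal W$.

A \textit{section} is a pair $\langle I,y\rangle$, where $I$ is an interval and $y=(y_\eta)_{\eta<\lambda}$ is a sequence of tame functions such that $y_0=f_0$ and
$$\supp y:=\{\eta>0:y_\eta\text{ is not identically }0\}$$
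is finite. Let $\hat y(x)\in P$ be the point with coordinates $\lim y_\eta(x)$. The section \textit{lies in} a box $B$ if $\hat y(x)\in B$ for all $x\in I$. Its \textit{restrictions} are the sections $\langle I',y\rangle$ with $I'\subseteq I$. We write $y[\eta,h]$ for the result of replacing $y_\eta$ by $h$, and $\mathbf 0$ for the sequence with empty support.

\begin{ut}\label{rec}
There are functions $f_\xi:L\to S$ for $0<\xi<\lambda$, and a set $Y$ of sections, with the following properties. Here $e:L\to P$ is defined by $e(x)=(\lim f_\xi(x))_{\xi<\lambda}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\langle I,y\rangle\in Y$, $W\in\mathcal W$, and $J\subseteq\lambda$ is countable, then there is $x\in I\cap W$ with $f_\eta(x)=y_\eta(x)$ for all $\eta\in J$.
\item $Y$ is closed under restrictions, and in every box there lies a member of $Y$.
\item If $\langle I,y\rangle\in Y$ and $\eta=\max\supp y$, then $\langle I,y[\eta,h]\rangle\in Y$ for every tame $h$.
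\item For every $A\subseteq L$ there are disjoint sets $U,V\subseteq P$, each a countable union of boxes, such that $U\cup V$ is dense, $e^{-1}[U]\subseteq A$, and $e^{-1}[V]\subseteq L\setminus A$.
\end{enumerate}
\end{ut}

\begin{proof}
List the subsets of $L$ as $\{A_\xi:0<\xi<\lambda\}$. For $1\leq\xi\leq\lambda$ we build increasing sets $Y_\xi$ of sections with supports contained in $\xi$, and decreasing sets $\Lambda_\xi\subseteq\lambda$. In passing from $\xi$ to $\xi+1$ we choose $i(\xi)\in\Lambda_\xi\setminus\Lambda_{\xi+1}$, and define $f_\xi$ so that
\begin{equation}\label{zero}
f_\xi(x)\in\{g_{i(\xi)}(x),0\}\quad\text{for all }x\in L.
\end{equation}

Suppose $f_\eta$ is defined for $\eta<\xi$. Let $\Lambda\subseteq\lambda$, and let $\langle I,y\rangle$ be a section with $\supp y\subseteq\xi$. A \textit{$(\xi,\Lambda)$-test} for $\langle I,y\rangle$ consists of an interval $I'\subseteq I$, a set $W\in\mathcal W$, countable sets $J\subseteq\xi$ and $K\subseteq\Lambda$, and tame functions $h_i$ for $i\in K$. A point $x$ \textit{passes} the test if
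$$x\in I'\cap W,\qquad f_\eta(x)=y_\eta(x)\ \ (\eta\in J),\qquad g_i(x)=h_i(x)\ \ (i\in K).$$
A subset of $L$ is \textit{$(\xi,\Lambda)$-rich} for $\langle I,y\rangle$ if every such test is passed by one of its points. Richness persists when $I$ or $\Lambda$ is made smaller. We maintain three conditions:
\begin{enumerate}[label=(\alph*)]
\item $|\lambda\setminus\Lambda_\xi|\leq\cc\cdot|\xi|$;
\item $L$ is $(\xi,\Lambda_\xi)$-rich for every member of $Y_\xi$;
\item $Y_\xi$ is closed under restrictions, and in every $\xi$-box there lies a member of $Y_\xi$.
\end{enumerate}

Condition (b) at stage $\xi$ is automatic for a section $\langle I,y\rangle$ from an earlier $Y_\zeta$. Indeed, for $\eta\in J\setminus\zeta$ a $(\xi,\Lambda_\xi)$-test demands $f_\eta(x)=0$. By \eqref{zero} it is enough to demand $g_{i(\eta)}(x)=0$ instead. These $i(\eta)$ are distinct members of $\Lambda_\zeta\setminus\Lambda_\xi$, so the result is a $(\zeta,\Lambda_\zeta)$-test.

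Let $\Lambda_1=\lambda$, and let $Y_1$ consist of all sections $\langle I,\mathbf 0\rangle$. Then (b) is Lemma \ref{ind} applied to the sets $T=F\cap I'$, and (a) and (c) are clear. At a limit stage take the union of the earlier $Y_\zeta$ and the intersection of the earlier $\Lambda_\zeta$. The three conditions persist.

For the successor step, let $1\leq\xi<\lambda$ and $A=A_\xi$. For each member of $Y_\xi$ for which $A$ is not $(\xi,\Lambda_\xi)$-rich, select a test which no point of $A$ passes. Remove the sets $K$ of all the selected tests from $\Lambda_\xi$, and call what remains $\Lambda'$. Since $|Y_\xi|\leq\cc\cdot|\xi|$, we have $|\lambda\setminus\Lambda'|\leq\cc\cdot|\xi|<\lambda$. For the rest of this step, \textit{rich} means $(\xi,\Lambda')$-rich.

Every $\langle I,y\rangle\in Y_\xi$ has a restriction for which $A$ or $L\setminus A$ is rich. This is clear if no test was selected for it. Otherwise let $I'$ be the interval of the selected test. Any $(\xi,\Lambda')$-test for $\langle I',y\rangle$ can be combined with the selected test into one $(\xi,\Lambda_\xi)$-test, because their sets $K$ are disjoint. By (b) some point passes both, and that point is not in $A$. So $L\setminus A$ is rich for $\langle I',y\rangle$.

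Say that $Z\in\{A,L\setminus A\}$ \textit{wins} a $\xi$-box $B$ if in every $\xi$-box $B'\subseteq B$ there lies a member of $Y_\xi$ for which $Z$ is rich. If $A$ does not win $B$, as witnessed by $B'$, then $L\setminus A$ wins $B'$ by (c) and the previous paragraph. Let $\mathcal B$ be a maximal disjoint family of $\xi$-boxes which have a winner. Then $\mathcal B$ is countable and its union is dense. Choose a winner $Z_B$ for each $B\in\mathcal B$, and put
$$R=\bigcup_{B\in\mathcal B}\{x\in Z_B:e(x)\in B\}.$$
This uses only the coordinates of $e(x)$ below $\xi$, which are already defined. If a member of $Y_\xi$ lies in $B\in\mathcal B$ and $Z_B$ is rich for it, then $R$ is rich for it: add the indices of $B$ to the set $J$ of any given test. Consequently,
\begin{equation}\label{dense}
\text{in every $\xi$-box there lies a member of $Y_\xi$ for which $R$ is rich.}
\end{equation}

Choose $i(\xi)\in\Lambda'$. Let $f_\xi=g_{i(\xi)}$ on $R$, and $f_\xi=0$ off $R$. Put $\Lambda_{\xi+1}=\Lambda'\setminus\{i(\xi)\}$ and
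$$Y_{\xi+1}=Y_\xi\cup\big\{\langle I,y[\xi,h]\rangle:\langle I,y\rangle\in Y_\xi,\ R\text{ is rich for }\langle I,y\rangle,\ h\text{ is tame}\big\}.$$
Condition (a) holds. To check (b) for $\langle I,y[\xi,h]\rangle$, take a test and replace the demand $f_\xi(x)=h(x)$, if present, by $g_{i(\xi)}(x)=h(x)$. This gives a $(\xi,\Lambda')$-test for $\langle I,y\rangle$. A point of $R$ passes it, and so passes the original test. Condition (c) follows from \eqref{dense} by using constant functions $h$, since every point of $\T$ is $\lim s$ for some $s\in S$. The recursion is complete.

Let $Y=Y_\lambda$. Then (i) and (ii) follow from (b) and (c). A member of $Y$ whose support has maximum $\eta$ first appears in $Y_{\eta+1}$, and the definition of that set gives (iii). For (iv), let $A=A_\xi$ and take $\mathcal B$ from step $\xi$. Let $U$ be the union of the boxes $\{z\in B:z(\xi)\neq0\}$ over those $B\in\mathcal B$ with $Z_B=A$. Let $V$ be the corresponding union over the other $B\in\mathcal B$. If $e(x)\in B$ and $e(x)(\xi)\neq0$, then $x\in R$, and so $x\in Z_B$ because $\mathcal B$ is disjoint. Thus $U$ and $V$ are as required.
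\end{proof}

\section{Examples of maximal connected Tychonoff spaces}\label{ex}

Since $L$ is homeomorphic to $\mathbb R$, the first example proves the Main Theorem.

\begin{ue}\label{e1}
There is a Tychonoff maximal connected topology $\tau$ on $L$ which is finer than the Euclidean topology.
\end{ue}

\noindent\textit{Construction.} Take $f_\xi$, $Y$ and $e$ from Theorem \ref{rec}, and let $\sigma=\{e^{-1}[O]:O\text{ is open in }P\}$. Since $\pi(e(x))=x$, the topology $\sigma$ is finer than the Euclidean one. By Theorem \ref{rec}(i) and (ii), $e[L]$ is dense in $P$.

Fix $x\in L$ and a sign $\ep$. Let $\langle w_n,k_n\rangle_n$ be the offset of $x$, and define
$$q_n^\ep(x)=\big(f_\xi(x)_n^\ep\big)_{\xi<\lambda}\in(D_n)^\lambda,\qquad z_n=q_n^\ep(x)+w_n\in(D_{k_n})^\lambda.$$
Both sequences have $\mathcal U$-limit $e(x)$. Say that a subset of $P$ is \textit{near} $\langle x,\ep\rangle$ if, for most $n$, it contains some $C(z_n,E,k_n)$ with $|E|\leq k_n$.

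Let $I_n$ be the dyadic arc $z_n(0)+(0,2^{-k_n})$. Its points are within $2^{1-n}$ of $x_n^\ep$, so $\overline{I_n}\subseteq N_n^\ep(x)$. For each dense open $O\subseteq P$ put
$$O^*=\bigcup_{n\in\mathbb N}\big(O[n,nk_n]\cap\pi^{-1}[I_n]\big)\subseteq O.$$

\begin{ucl}\label{c1}
There is an ultrafilter $\pp_x^\ep$ on $L$ which contains the $e$-preimage of every set near $\langle x,\ep\rangle$ and of every set $O^*$.
\end{ucl}

\begin{proof}
Take $r$ sets near $\langle x,\ep\rangle$, and dense open sets $O_1,\dots,O_r$. Choose $n>r$ such that the $j$-th near set contains some $C(z_n,E^j,k_n)$ with $|E^j|\leq k_n$, for every $j\leq r$. Let $E=\{0\}\cup E^1\cup\dots\cup E^r$. Then $C(z_n,E,k_n)$ is an $nk_n$-cell contained in $\pi^{-1}[I_n]$ and in each of the $r$ near sets. By Lemma \ref{cells} it meets $\bigcap_{j\leq r}O_j[n,nk_n]$ in a non-empty open set, which in turn meets $e[L]$. So the preimages have the finite intersection property.
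\end{proof}

Fix such an ultrafilter. Since $C(z_n,\{0\},k_n)=\pi^{-1}[I_n]$, we have:
\begin{equation}\label{side}
\text{if $H\subseteq L$ contains $N_n^\ep(x)$ for large $n$, then $H\in\pp_x^\ep$.}
\end{equation}

\begin{ucl}\label{c2}
The ultrafilter $\pp_x^\ep$ satisfies (i) and (ii) of Theorem \ref{crit}.
\end{ucl}

\begin{proof}
By \eqref{side} and Lemma \ref{seq}(i), $L_x^\ep\in\pp_x^\ep$. Every box containing $e(x)$ is near $\langle x,\ep\rangle$, because $z_n\to e(x)$ along $\mathcal U$ and $k_n\to\infty$. So $\pp_x^\ep$ converges to $x$ in $\sigma$.

Let $A\in\pp_x^\ep$. Take $U$ and $V$ from Theorem \ref{rec}(iv), and put $O=U\cup V$. The compact set
$$\big(\overline{O[n,nk_n]}\cap\pi^{-1}[\,\overline{I_n}\,]\big)\setminus V$$
is contained in the open set $U\cap\pi^{-1}[N_n^\ep(x)]$. Let $\varphi_n:P\to[0,1]$ be continuous, equal to $1$ on the former set and to $0$ off the latter. Put $\varphi=\sup_n\varphi_n\circ e$. Every point of $L\setminus\{x\}$ has a Euclidean neighborhood meeting only finitely many $N_n^\ep(x)$, so $\varphi$ is $\sigma$-continuous at that point. Also $\varphi$ vanishes off $e^{-1}[U]\subseteq A$. Finally $A$ misses $e^{-1}[V]$, so $\varphi=1$ on $A\cap e^{-1}[O^*]\in\pp_x^\ep$.
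\end{proof}

Having done this for all $x$ and $\ep$, let $\tau$ be the topology of Theorem \ref{crit}.

\vspace{2mm}

\noindent\textit{Verification.} By Theorem \ref{crit} it remains only to prove that $\tau$ is connected. Suppose that $A$ is $\tau$-clopen and $\varnothing\neq A\neq L$. Take $U$ and $V$ from Theorem \ref{rec}(iv). There is a countable $J\subseteq\lambda$ such that membership in $U$ and in $V$ depends only on the coordinates in $J$.

Since $A$ is clopen, $A\in\pp_x^\ep$ if and only if $x\in A$. Also $e^{-1}[U\cup V]\in\pp_x^\ep$ by Claim \ref{c1}. Hence, for all $x$ and $\ep$,
\begin{equation}\label{clopen}
e^{-1}[U]\in\pp_x^\ep\iff x\in A,\qquad\qquad e^{-1}[V]\in\pp_x^\ep\iff x\notin A.
\end{equation}
In particular $U$ and $V$ are non-empty.

For each $q\in P$, exactly one of the translates $U-q$ and $V-q$ belongs to $\mathcal O$. Call that translate $O_q$. Give $q$ the color $\chi(q)=1$ in the first case, and $\chi(q)=0$ in the second. As $\mathcal O$ contains the open neighborhoods of $0$, we have $\chi=1$ on $U$ and $\chi=0$ on $V$. For a section $\langle I,y\rangle$ and $x\in L$, put
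$$q_n^\ep(x,y)=\big(y_\eta(x)_n^\ep\big)_{\eta<\lambda}\in(D_n)^\lambda,\qquad\chi^\ep(x,y)=\lim_{n\to\mathcal U}\chi\big(q_n^\ep(x,y)\big).$$

Let $E=\{0\}\cup\supp y$. These definitions use $\chi$ only at points which have dyadic coordinates and vanish off $E$. That part of $\chi$ may be regarded as a function $(\bigcup_nD_n)^{|E|}\to\{0,1\}$, which is hereditarily countable. So sets and functions defined from it, from $\mathcal U$, and from the finitely many $y_\eta$ with $\eta\in E$, are tame.

\begin{ucl}\label{c3}
If $\langle I,y\rangle\in Y$, then $\chi^+(x,y)=\chi^-(x,y)$ almost everywhere on $I$.
\end{ucl}

\begin{proof}
The set where equality holds is tame. By Lemma \ref{ae} it suffices to find a point of this set in $F\cap I'$, given $F\in\mathcal F$ and an interval $I'\subseteq I$.

Let $G_n\in\mathcal O$ be the intersection of the sets $O_q$ over the finitely many $q\in(D_n)^\lambda$ which vanish off $\{0\}\cup\supp y$. Apply Theorem \ref{rec}(i) to $\langle I',y\rangle$. We get $x\in F\cap I'$ whose offset $\langle w_n,k_n\rangle_n$ fits $(G_n)$, and which satisfies $f_\eta(x)=y_\eta(x)$ for all $\eta\in J$.

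Fix $\ep$. The points $q_n^\ep(x)$ and $q_n^\ep(x,y)$ agree on $J$, so they give the same translate of $U$, and the same translate of $V$. With $E_n$ witnessing that the offset fits,
$$C\big(q_n^\ep(x)+w_n,E_n,k_n\big)\subseteq q_n^\ep(x)+G_n\subseteq q_n^\ep(x)+O_{q_n^\ep(x,y)}.$$
The last set is $U$ if $q_n^\ep(x,y)$ has color $1$, and is $V$ otherwise. Thus $U$ is near $\langle x,\ep\rangle$ if $\chi^\ep(x,y)=1$, and $V$ is near $\langle x,\ep\rangle$ if $\chi^\ep(x,y)=0$. By \eqref{clopen}, $\chi^\ep(x,y)=1$ if and only if $x\in A$. This condition does not involve $\ep$.
\end{proof}

We now move a section to $\mathbf 0$ along a finite chain of circles, one for each member of its support.

\begin{ucl}\label{c4}
If $\langle I,y\rangle\in Y$, then $\chi^+(x,y)=\chi^+(x,\mathbf 0)$ almost everywhere on $I$.
\end{ucl}

\begin{proof}
We use induction on $|\supp y|$, the case of empty support being trivial. Let $\eta=\max\supp y$. For $x\in L$ and $t\in D_n$, let $\chi_{x,n}(t)$ be the color of the point obtained from $q_n^+(x,y)$ by changing coordinate $\eta$ to $t$. If $\chi_{x,n}$ is constant on $D_n$, put $t_n(x)=0$. Otherwise let $t_n(x)$ be the first $t=j2^{-n}\in D_n$ such that
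$$\chi_{x,n}(t)\neq\chi_{x,n}(t+2^{-n}).$$
Define tame functions $h,h':L\to S$ by
$$h(x)=\big\langle(t_n(x))_n,\,(t_n(x))_n\big\rangle,\qquad h'(x)=\big\langle(t_n(x)+2^{-n})_n,\,(t_n(x))_n\big\rangle.$$
By Theorem \ref{rec}(iii), both $\langle I,y[\eta,h]\rangle$ and $\langle I,y[\eta,h']\rangle$ are in $Y$. Since $h(x)^-=h'(x)^-$, Claim \ref{c3} shows that almost everywhere on $I$,
$$\chi^+(x,y[\eta,h])=\chi^-(x,y[\eta,h])=\chi^-(x,y[\eta,h'])=\chi^+(x,y[\eta,h']).$$
For such $x$ we have $\chi_{x,n}(t_n(x))=\chi_{x,n}(t_n(x)+2^{-n})$ for most $n$. By the choice of $t_n(x)$, the function $\chi_{x,n}$ is then constant for most $n$. Therefore $\chi^+(x,y)=\chi^+(x,y[\eta,0])$. The section $\langle I,y[\eta,0]\rangle$ is in $Y$ and has smaller support, so the inductive hypothesis finishes the proof.
\end{proof}

\begin{ucl}\label{c5}
No fiber of $\pi$ meets both $U$ and $V$.
\end{ucl}

\begin{proof}
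Otherwise the open set $\pi[U]\cap\pi[V]$ contains a point of $L$. Then there are boxes $B\subseteq U$ and $B'\subseteq V$ with the same interval as their factor at $0$. By Theorem \ref{rec}(ii), some $\langle I,y\rangle\in Y$ lies in $B$. Note that $I\subseteq\pi[B]=\pi[B']$. So some $\langle I',y'\rangle\in Y$ lies in the box $B'\cap\pi^{-1}[I]$, and $I'\subseteq I$.

For $x\in I'$ the points $q_n^+(x,y)$ have $\mathcal U$-limit $\hat y(x)\in U$, so $\chi^+(x,y)=1$. Likewise $\chi^+(x,y')=0$. But by Claim \ref{c4}, both values equal $\chi^+(x,\mathbf 0)$ almost everywhere on $I'$.
\end{proof}

Thus $U_0:=\pi[U]\cap L$ and $V_0:=\pi[V]\cap L$ are disjoint, non-empty, and Euclidean open. They contain $e^{-1}[U]$ and $e^{-1}[V]$, respectively. Let $U_1$ be the interior of $\overline{U_0}$ in the Euclidean topology of $L$. Then $U_1$ is regular open, contains $U_0$, and misses $V_0$. By Lemma \ref{seq}(ii) and \eqref{side}, there are $x$ and $\ep$ such that
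$$U_1\in\pp_x^\ep\qquad\text{and}\qquad L\setminus\overline{U_1}\in\pp_x^{-\ep}.$$
The first set misses $e^{-1}[V]$, so $x\in A$ by \eqref{clopen}. The second misses $e^{-1}[U]$, so $x\notin A$. This contradiction shows that $\tau$ is connected, and completes Example \ref{e1}.\qed

\vspace{3mm}

Further examples come from joining copies of $\tau$ at a point. This is the simplest of the tree sums studied in \cite{bar}. Recall that a subset $X$ of a real vector space is \textit{star-shaped} if there is $p\in X$ such that $X$ contains the segment from $p$ to each of its points.

\begin{ue}\label{e2}
Every star-shaped subset $X$ of a Hausdorff real topological vector space has a finer Tychonoff maximal connected topology. In particular, so do $\mathbb R^n$ and the Hilbert cube.
\end{ue}

\noindent\textit{Construction \& Verification.} Let $Q$ be a convex Euclidean closed subset of $L$ with more than one point, and let $r:L\to Q$ be the nearest-point retraction. The space $(L,\tau)$ is covered by $Q$ and at most two closed rays on which $r$ is constant, each meeting $Q$ in one point. So $r$ is $\tau$-continuous and $Q$ is $\tau$-connected. This applies to the rays as well.

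Moreover $Q$ is maximal connected. For suppose $\rho$ is a strictly finer connected topology on $Q$. Declare a subset of $L$ open if its trace on $Q$ is $\rho$-open and its traces on the rays are relatively $\tau$-open. This topology is connected, and contains $\tau$ and all sets $r^{-1}[G]$ with $G\in\rho$. That contradicts the maximality of $\tau$. Hence $[0,1]$ and $[0,1)$ have finer Tychonoff maximal connected topologies.

We may assume $X$ is non-degenerate. Let $X_j$ run through the non-degenerate intersections of $X$ with the half-lines issuing from $p$. Each is homeomorphic to $[0,1]$ or $[0,1)$, so we may give it a finer Tychonoff maximal connected topology. Declare a subset of $X$ open if its trace on each $X_j$ is open. The resulting topology is connected, refines the original one, and induces the chosen topology on each $X_j$.

A function on $X$ is continuous as soon as it is continuous on each $X_j$. To separate $p$ from a closed set, combine suitable functions on the $X_j$ which equal $1$ at $p$. To separate a point of $X_j\setminus\{p\}$ from a closed set, use a function on $X_j$ which vanishes at $p$, extended by $0$. So $X$ is Tychonoff.

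A strictly finer topology on $X$ induces a strictly finer topology on some $X_j$, which then has a non-empty relatively clopen subset omitting $p$. That subset is clopen in $X$, since $X_j$ is closed and $X_j\setminus\{p\}$ is open.\qed

\begin{uc}\label{card}
There is a non-degenerate Tychonoff maximal connected space of cardinality $\kappa$ if and only if $\kappa\geq\cc$.
\end{uc}

\begin{proof}
A non-degenerate connected Tychonoff space maps onto $[0,1]$. Conversely, apply Example \ref{e2} to the union of the segments from $0$ to the basis vectors of $\ell^2(\kappa)$.
\end{proof}

\begin{urs}\
\begin{enumerate}
\item[(a)] Like all maximal connected spaces, our examples are \textit{submaximal}: every dense set is open. In particular they have no two disjoint dense subsets; compare the closing questions of \cite{lipin}.
\item[(b)] The word `Tychonoff' in the Main Theorem cannot be improved to `normal' in ZFC, even if the underlying set is allowed to vary. Indeed, by \cite{alas} it is consistent that no non-degenerate normal submaximal space is connected.
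\end{enumerate}
\end{urs}

\section{Related questions}

Remark (b) leaves room for a consistent normal example.

\begin{uq}[C]
Is it consistent, perhaps relative to large cardinals, that there is a non-degenerate normal maximal connected space?
\end{uq}

The spaces in Corollary \ref{card} have open subsets of size $\cc$, and the lower bound there uses real-valued functions. We do not know whether a Tychonoff maximal connected space can have all of its non-empty open sets larger than $\cc$, or whether a non-degenerate regular one can consistently have fewer than $\cc$ points.

\end{document}
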